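\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\bf CHIRAL QED IN TERMS OF CHIRAL BOSONS: CLASSIFICATION OF THE POINCAR\'E INVARIANT FADDEEVIAN REGULARIZATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}{\bf Abstract}\end{center}
Chiral QED in $(1+1)$ dimensions is studied with any number of chiral bosons and $U(1)$ gauge fields and a general masslike counterterm. Necessary and sufficient conditions for positive energy and Poincar\'e invariance are obtained for the Faddeevian class, the Jackiw--Rajaraman class and all their mixtures. When they hold, the theory is mapped explicitly onto covariant free fields. For one gauge field, the one-parameter Faddeevian families in the literature are shown to violate Lorentz invariance except at Mitra's point. For several gauge fields, invariant families with a varying spectrum do exist. If the anomaly matrix is invertible with signature $(p,q)$, their mass matrices are parametrized by $O(p,q)/(O(p)\times O(q))$, and they are exactly the minimal mass matrices allowed in the classes considered. The number of unconfined modes and the Poincar\'e algebra are computed in closed form.

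\newpage

Chiral bosons in $(1+1)$ dimensions are the simplest fields whose Lorentz invariance cannot be read off from the lagrangian. Siegel's covariant action \cite{SIG} needs an auxiliary field. The action of Floreanini and Jackiw \cite{FJ} treats space and time differently and is nevertheless relativistic. Harada \cite{KH} wrote the chiral Schwinger model as a gauged version of the latter. In such a formulation the masslike counterterm left open by the regularization need not look covariant either, and one has to find out which choices give a relativistic theory.

Two choices are well established for one gauge field. Jackiw and Rajaraman \cite{JR} found a covariant family with photon mass $m^2=e^2a^2/(a-1)$, $a>1$. Ghosh and Mitra \cite{MG} and Mitra \cite{PM} found a non-covariant counterterm with $m^2=4e^2$. For it the Gauss law has a Schwinger term, as in Faddeev's picture of anomalies \cite{FAD}. This model was later extended to non-Abelian groups \cite{MM} and mapped onto the vector Schwinger model \cite{RYA}. Abreu, Ilha, Neves and Wotzasek \cite{WOT} proposed that Mitra's counterterm lies in a one-parameter Lorentz invariant family with $m^2=-e^2(1-\alpha)^2/\alpha$. Rahaman \cite{AR} reported the same mass for a one-parameter family in the chiral boson formulation, together with closure of the Poincar\'e algebra. He also suggested that a covariant description should exist, and asked for a direct link between regularization and confinement. The family of \cite{WOT} has since been carried over to non-Abelian groups \cite{AR2} and used in BRST studies \cite{GR}.

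Each of these works tests a particular ansatz. Here we determine all Poincar\'e invariant Faddeevian counterterms, for arbitrary charges and any number of Abelian gauge fields. This corrects the results of \cite{WOT,AR}, in which a nonlocal term is missing from the equations of motion. It also produces families that do have the properties sought there, and it answers both questions of \cite{AR} for the Abelian theory.

We proceed as follows. The constraints are first solved for a general counterterm. From the spectrum we then obtain the classification, statement (I) below, and compare it with the known models. The Faddeevian solutions are listed in (II), and the possible masses are found in (III). Confinement and the Poincar\'e algebra come last.

Let $\phi$ be a column of $n=n_++n_-$ chiral bosons with chiralities $\eta=\diag(1_{n_+},-1_{n_-})$, and let $A_\mu$ be a column of $r$ gauge fields. The charges, couplings included, form a real $n\times r$ matrix $Q$, whose rows of the two chiralities form the blocks $Q_\pm$. With $E=\dot A_1-A_0'$, the bosonized lagrangian with the most general masslike term is
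\begin{align}
{\cal L}={}&\tfrac12\dot\phi^T\eta\phi'-\tfrac12|\phi'|^2+\phi'^T(\eta QA_0-QA_1)+\tfrac12|E|^2\nonumber\\
&+\tfrac12A_0^TDA_0+A_0^TBA_1-\tfrac12A_1^T(U+Q^TQ)A_1 .\label{LAG}
\end{align}
Here $D$, $B$ and $U$ are constant real $r\times r$ matrices, with $D$ and $U$ symmetric. We define
\begin{equation}
K=Q^T\eta Q,\qquad R=B-K,\qquad \Sigma=B+B^T-K=K+R+R^T .
\end{equation}
The matrix $K$ is the anomaly matrix.

The model of \cite{AR} has the matter and mass terms
\[
\dot\phi\phi'-\phi'^2+2e(A_0-A_1)\phi'+\tfrac12e^2[(\beta-1)A_1^2+2(\alpha+1)A_0A_1].
\]
After rescaling $\phi$ by $\sqrt2$ it is the case $n=n_+=r=1$, with
\begin{equation}
Q=\sqrt2\,e,\quad D=0,\quad B=e^2(1+\alpha),\quad U=-e^2(1+\beta),\label{DICT}
\end{equation}
so that $K=2e^2$, $R=e^2(\alpha-1)$ and $\Sigma=2e^2\alpha$. The model of \cite{WOT} differs from it by a decoupled chiral boson.

We work on the line and in the vacuum sector. Classical fields are taken to be Schwartz functions whose Fourier transforms vanish to all orders at $k=0$. This space is preserved by $\partial=\partial_x$, by $\partial^{-1}$ and by multiplication by $x$.

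With $\pi=E$ the momentum of $A_1$, the first order form of (\ref{LAG}) is
\begin{equation}
{\cal L}=\tfrac12\dot\phi^T\eta\phi'+\pi^T\dot A_1-\tfrac12\big(|\pi|^2+|j|^2+A_1^TUA_1\big)+A_0^TG+\tfrac12A_0^TDA_0,\label{FO}
\end{equation}
where
\begin{equation}
j=\phi'+QA_1,\qquad G=\pi'+Q^T\eta\phi'+BA_1 .
\end{equation}
The brackets $[\phi'(x),\phi'(y)^T]=\eta\,\delta'(x-y)$ and $[A_1(x),\pi(y)^T]=\delta(x-y)$ give
\begin{equation}
[G(x),G(y)^T]=-\Sigma\,\delta'(x-y).
\end{equation}
Let $d=\rank D$, and let the columns of $Z$ be a basis of $\ker D$. The components of $A_0$ along $\ker D$ impose the constraints $Z^TG=0$. The other components are auxiliary fields.

We call the counterterm {\it regular} if $D$ is invertible or $Z^T\Sigma Z$ is invertible, so that whatever Gauss constraints are present are second class among themselves. The Faddeevian class is $D=0$, $\det\Sigma\neq0$. The Jackiw--Rajaraman class has $\det D\ne0$. Regular counterterms with $0<d<r$ are mixtures of the two. Regularity is assumed from now on.

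We reduce the phase space by substituting the solution of the constraints into (\ref{FO}), following Faddeev and Jackiw \cite{FAJ}. The $A_0$ equation is $G+DA_0=0$. So we may write, uniquely,
\begin{equation}
A_1=u',\qquad \phi=\chi-Qu,\qquad G=-Dw',
\end{equation}
with $w$ in the range of $D$. Then $j=\chi'$, the last two terms of (\ref{FO}) become $-\frac12w'^TDw'$, and
\begin{equation}
\pi=-(Q^T\eta\chi+Ru+Dw).\label{PI}
\end{equation}
Up to total derivatives the two kinetic terms are
\begin{align*}
\tfrac12\dot\phi^T\eta\phi'&=\tfrac12\dot\chi^T\eta\chi'-\dot u^TQ^T\eta\chi'+\tfrac12\dot u^TKu',\\
\pi^T\dot A_1&=\dot u^T(Q^T\eta\chi'+Ru'+Dw').
\end{align*}
The terms mixing $u$ and $\chi$ cancel, and the antisymmetric part of $R$ contributes a total derivative. In terms of the $N=n+r+d$ unconstrained fields $\Phi=(\chi,u,w)$ we therefore have the local lagrangian
\begin{equation}
{\cal L}_{\rm red}=\tfrac12\dot\Phi^T\Omega\Phi'-{\cal H},\qquad
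{\cal H}=\tfrac12\Phi'^TV\Phi'+\tfrac12|T^T\Phi|^2,\label{RED}
\end{equation}
where
\begin{equation}
\Omega=\begin{pmatrix}\eta&0&0\\0&\Sigma&D\\0&D&0\end{pmatrix},\qquad
V=\begin{pmatrix}1&0&0\\0&U&0\\0&0&D\end{pmatrix},\qquad
T=\begin{pmatrix}\eta Q\\R^T\\D\end{pmatrix}.\label{MAT}
\end{equation}
The third block is restricted to the range of $D$. Equation (\ref{PI}) reads $E=-T^T\Phi$.

The matrix $\Omega$ is invertible. Indeed, a null vector has $\chi=0$, $Du=0$ and $\Sigma u+Dw=0$. Multiplying the last equation by $Z^T$ and using regularity gives $u=0$, and then $w=0$. The Dirac bracket and the equation of motion are thus
\begin{equation}
[\Phi(x),\Phi(y)^T]^*=-\Omega^{-1}\partial^{-1}\delta(x-y),\qquad
\dot\Phi=\Omega^{-1}\big(V\Phi'-TT^T\partial^{-1}\Phi\big).\label{EOM}
\end{equation}
The energy is $H=\int{\cal H}\,dx$ and the momentum is $P=-\frac12\int\Phi'^T\Omega\Phi'\,dx$.

The bracket of the electric field with itself is $-{\cal A}\,\partial^{-1}\delta(x-y)$, where ${\cal A}=T^T\Omega^{-1}T$. To evaluate this symmetric matrix, take $v\in\mathbb R^r$ and solve $\Omega(\chi,u,w)=Tv$, that is,
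\[
\chi=Qv,\qquad \Sigma u+Dw=R^Tv,\qquad Du=Dv .
\]
The last equation gives $u=v-z$ with $z\in\ker D$. Since $\Sigma-R^T=B$, the second gives $Z^T\Sigma z=Z^TBv$. Using $K+R^T=\Sigma-R=B^T$ we find
\[
v^T{\cal A}v=v^T(Kv+Ru+Dw)=v^TB^T(v-u)=v^TB^Tz .
\]
Hence
\begin{equation}
{\cal A}=B^TZ\,(Z^T\Sigma Z)^{-1}Z^TB,\label{ANOM}
\end{equation}
with ${\cal A}=0$ when $D$ is invertible.

We turn to the spectrum. For a plane wave $e^{i(kx+\omega t)}$, equation (\ref{EOM}) says that $\omega$ is an eigenvalue of
\begin{equation}
F(k)=k\,\Omega^{-1}V+k^{-1}\Omega^{-1}TT^T .\label{FREQ}
\end{equation}
The energy is positive when $k^2V+TT^T>0$ for all $k\neq0$, and this implies $V\ge0$. In that case $\Omega$ and $k^2V+TT^T$ can be diagonalized together. For each $k>0$ there are then $N$ oscillators, with real nonzero frequencies $\omega_1(k)\le\dots\le\omega_N(k)$. Their quanta have energy $|\omega_i|$ and momentum $-k\,{\rm sgn}\,\omega_i$.

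We call a counterterm {\it admissible} if the energy is positive and the Fock space carries a unitary representation of the connected Poincar\'e group whose translations are generated by $H$ and $P$. Nothing is assumed about the form of the boost generator.

For an admissible counterterm each function $\omega_i(k)^2-k^2$ is constant. To see this, note that the function is continuous and piecewise analytic. If it were not constant, it would be strictly monotonic on some closed interval. The corresponding arc $\Gamma$ in the energy-momentum plane would meet each Lorentz orbit at most once. Boosts act freely away from the origin, so the images of $\Gamma$ under different boosts would be disjoint. The joint spectral projection of $(H,P)$ on $\Gamma$ is nonzero, because its range contains one-particle states. Its boosts would be uncountably many nonzero, mutually orthogonal projections, which is impossible in a separable Hilbert space.

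It follows that $\omega_i/k\to\pm1$ as $k\to\infty$. By (\ref{FREQ}), all eigenvalues of $\Omega^{-1}V$ are $\pm1$. So $V$ is invertible, and hence positive definite. This makes $\Omega^{-1}V$ diagonalizable, and its square is $1$.

It also follows that $k\omega_i\to0$ as $k\to0$, so all eigenvalues of $\Omega^{-1}TT^T$ vanish. This matrix has the same nonzero eigenvalues as the real symmetric matrix ${\cal A}$, which must therefore be zero. Admissibility thus requires
\begin{equation}
V>0,\qquad V\Omega^{-1}V=\Omega,\qquad {\cal A}=0 .\label{COND}
\end{equation}
The second relation is the known condition for Lorentz invariance of a system of massless chiral bosons \cite{TS}. The third says that the fields $\Phi$, which include modes of the gauge field, have no net anomaly.

Conversely, suppose that (\ref{COND}) holds. Choose a basis in which $V=1$ and $\Omega=\diag(1_{N_+},-1_{N_-})$. This can be done without changing $\chi$. Split $T$ accordingly into blocks $T_\pm$, and put
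\begin{equation}
{\cal M}=T^TV^{-1}T=Q^TQ+D+RU^{-1}R^T .\label{MASS}
\end{equation}
The sum of $T_+^TT_+$ and $T_-^TT_-$ is ${\cal M}$, and their difference is ${\cal A}=0$. Therefore
\begin{equation}
T_+^TT_+=T_-^TT_-=\tfrac12{\cal M}.\label{HALF}
\end{equation}
Let $v_a$, $a=1,\dots,s$, be orthonormal eigenvectors of ${\cal M}$ spanning its range, with eigenvalues $m_a^2>0$. By (\ref{HALF}), $T_\pm$ annihilates $\ker{\cal M}$, and the vectors $\sqrt2\,T_\pm v_a/m_a$ are orthonormal in $\mathbb R^{N_\pm}$. Complete them to orthonormal bases, and call the components of $\Phi$ in these bases $\Phi^\pm_b$. For $a\le s$ define
\[
\sigma_a=(\Phi_a^++\Phi_a^-)/\sqrt2,\qquad \Pi_a=(\Phi_a^+-\Phi_a^-)'/\sqrt2 .
\]
Then $E=-\sum_am_a\sigma_av_a$, and up to a total derivative
\begin{align}
{\cal L}_{\rm red}={}&\sum_{a\le s}\Big[\Pi_a\dot\sigma_a-\tfrac12\big(\Pi_a^2+\sigma_a'^2+m_a^2\sigma_a^2\big)\Big]\nonumber\\
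&+\tfrac12\sum_\pm\sum_{b>s}\Big[\pm\dot\Phi_b^\pm\,\partial\Phi_b^\pm-(\partial\Phi^\pm_b)^2\Big].\label{FREE}
\end{align}
The first line is the hamiltonian form of $\frac12\sum_a(\partial_\mu\sigma_a\partial^\mu\sigma_a-m_a^2\sigma_a^2)$. The second line describes free chiral bosons. These fields have positive energy and carry the usual unitary representation of the Poincar\'e group, so (\ref{COND}) is also sufficient. Moreover $\partial\Phi_a^\pm=(\sigma_a'\pm\dot\sigma_a)/\sqrt2$ for $a\le s$. Hence $j$, $A_1$ and $E$ are local linear expressions in the free fields. This gives the covariant description suggested in \cite{AR}, in every admissible case.

It remains to express (\ref{COND}) through the counterterm. The condition $V>0$ means $D\ge0$ and $U>0$. Given this, $V^{-1}\Omega$ is diagonalizable, and its square is $1$ exactly when $\rank(V+\Omega)+\rank(V-\Omega)=N$. The two ranks are then $N_+$ and $N_-$. Define
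\[
U_\pm=\tfrac12(U-D\pm\Sigma).
\]
Completing a square gives
\[
\Phi^T(V\pm\Omega)\Phi=\chi^T(1\pm\eta)\chi+2u^TU_\pm u+(w\pm u)^TD(w\pm u),
\]
so $\rank(V\pm\Omega)=n_\pm+d+\rank U_\pm$. Together with (\ref{ANOM}), this proves the main result.

\medskip\noindent
{\bf (I)} {\it A regular counterterm is admissible if and only if $D\ge0$, $U>0$ and
\begin{gather}
\rank D+\rank U_++\rank U_-=r,\label{C1}\\
B^TZ\,(Z^T\Sigma Z)^{-1}Z^TB=0,\label{C2}
\end{gather}
the last condition being absent when $D$ is invertible. The theory is then the free theory (\ref{FREE}). It contains one massive boson for each nonzero eigenvalue $m_a^2$ of the matrix (\ref{MASS}). It also contains $n_\pm+d+\rank U_\pm-\rank{\cal M}$ massless chiral bosons of chirality $\pm$.}
\medskip

Let us compare this with the known models. For $r=1$ and any charges there are just two branches. If $D>0$, (\ref{C1}) gives $U=D$ and $\Sigma=0$, so $m^2=Q^TQ+D+K^2/4D$. For $Q=\sqrt2e$ and $D=e^2(a-1)$ this is the Jackiw--Rajaraman formula. If $D=0$, (\ref{C2}) gives $B=0$, regularity requires $K\ne0$, and (\ref{C1}) gives $U=|K|$. The mass is then fixed:
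\begin{equation}
m^2=2\max(Q_+^TQ_+,\,Q_-^TQ_-).
\end{equation}
For the model (\ref{DICT}) this is Mitra's point $\alpha=-1$, $\beta=-3$, with $m^2=4e^2$. The lines $\beta=2\alpha-1$ of \cite{WOT} and $\beta=4\alpha+1$ of \cite{AR} both pass through this point, and they contain no other admissible point.

Since this disagrees with published results, we locate the difference. Let $\alpha\ne0$, as in those papers. Using (\ref{PI}) to eliminate $j$, equation (\ref{EOM}) becomes
\begin{align}
\dot A_1&=\frac{\alpha-1}{2\alpha}\,\pi-\frac{\beta+1}{2\alpha}\,A_1',\label{E1}\\
\dot\pi&=\pi'+\frac{e^2(\alpha-1)(2\alpha+\beta+1)}{2\alpha}\,A_1-\frac{e^2(1+\alpha)^2}{2\alpha}\,\partial^{-1}\pi .\label{E2}
\end{align}
Apart from the last term, these are equations (26) and (25) of the arXiv version of \cite{WOT}, with their $b=-1$. The last term is produced by the energy $\frac12\pi^2$ through the bracket
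\[
[\pi(x),\pi(y)]^*=-\frac{e^2(1+\alpha)^2}{4\alpha}\,{\rm sgn}(x-y).
\]
This bracket is listed in both \cite{WOT} and \cite{AR}, but its contribution is absent from the equations of motion in both. The exact dispersion relation is
\begin{equation}
k(\omega-k)\big[2\alpha\omega+(\beta+1)k\big]=e^2\Big[(1+\alpha)^2\omega+\big(2\beta+2-(1-\alpha)^2\big)k\Big].\label{DISP}
\end{equation}
The sum of its two roots is
\[
\omega_1+\omega_2=\frac{e^2(1+\alpha)^2}{2\alpha k}+\frac{(2\alpha-\beta-1)k}{2\alpha}.
\]
For $\alpha\ne-1$ this diverges as $k\to0$, which cannot happen on any mass shell, whatever the sign of the energy. On the line $\beta=2\alpha-1$, (\ref{DISP}) reads
\begin{equation}
\omega^2-k^2=-\frac{e^2(1-\alpha)^2}{\alpha}+\frac{e^2(1+\alpha)^2}{2\alpha}\,\frac{\omega+k}{k},
\end{equation}
and the reported mass is what remains if the second term is dropped. The non-Abelian model of \cite{AR2}, linearized about the trivial configuration, consists of copies of the Abelian model on this line. Its tree level spectrum therefore has the same defect.

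With several gauge fields the situation is different. Let $D=0$, and let $K$ be invertible with signature $(p,q)$. By (\ref{MAT}), the condition ${\cal A}=0$ is $K+R\Sigma^{-1}R^T=0$. This, together with regularity, is equivalent to $\det R\ne0$ and $\Sigma=-R^TK^{-1}R$. Expanding $R=B-K$ gives the identity
\[
-R^TK^{-1}R=\Sigma-B^TK^{-1}B,
\]
so the last requirement is $B^TK^{-1}B=0$. Now write $U=R^TX^{-1}R$ with $X>0$. Then $\Sigma^{-1}U=-R^{-1}KX^{-1}R$, and the second condition in (\ref{COND}) becomes
\begin{equation}
XK^{-1}X=K.\label{MAJ}
\end{equation}
To solve this, fix $\Lambda$ with $K=\Lambda^TJ\Lambda$, where $J=\diag(1_p,-1_q)$, and put $X=\Lambda^T\hat X\Lambda$. Equation (\ref{MAJ}) is $J\hat XJ=\hat X^{-1}$, which says that the symmetric matrix $\log\hat X$ anticommutes with $J$. We arrive at the following list.

\medskip\noindent
{\bf (II)} {\it If $K$ is invertible with signature $(p,q)$, the admissible Faddeevian counterterms are exactly those with
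\begin{gather*}
B^TK^{-1}B=0,\qquad \det(B-K)\neq0,\\
U=(B-K)^TX^{-1}(B-K),\qquad X=\Lambda^T\exp\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}\Lambda ,
\end{gather*}
where $Y$ is an arbitrary real $p\times q$ matrix. Their mass matrix is ${\cal M}=Q^TQ+X$, independently of $B$.}
\medskip

The matrices $X$ form the space $O(p,q)/(O(p)\times O(q))$, familiar from Narain compactifications \cite{NAR}. If $K$ is definite, $B$ vanishes and $Y$ is absent, so the admissible Faddeevian counterterm is unique. If $K$ is indefinite, ${\rm tr}\,{\cal M}$ is unbounded as $Y$ varies, so the masses do change along the family.

The smallest example consists of two copies of the model of \cite{AR} with opposite chiralities, coupled only through the counterterm. Take $\eta=\diag(1,-1)$, $Q=\sqrt2e\,1_2$, $D=B=0$ and
\begin{equation}
U=X=e^2\begin{pmatrix}\lambda+\lambda^{-1}&\lambda-\lambda^{-1}\\ \lambda-\lambda^{-1}&\lambda+\lambda^{-1}\end{pmatrix},\qquad\lambda>0 .
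\end{equation}
This theory is Poincar\'e invariant for every $\lambda$. It has no massless mode, and its two masses are
\begin{equation}
m_1^2=2e^2(1+\lambda),\qquad m_2^2=2e^2(1+\lambda^{-1}).
\end{equation}
They obey $m_1^{-2}+m_2^{-2}=1/2e^2$. With $\alpha=-\lambda$, the average of $m_1^2$ and $m_2^2$ is $-e^2(1-\alpha)^2/\alpha$, the expression of \cite{WOT,AR}.

We next determine which masses any admissible counterterm can produce. Inequalities between symmetric matrices are meant in the sense of quadratic forms. In (\ref{HALF}), the rows of $\pm Q_\pm$ are among the rows of $T_\pm$. Therefore
\begin{equation}
{\cal M}\ge2Q_+^TQ_+,\qquad {\cal M}\ge2Q_-^TQ_- .\label{BOUND}
\end{equation}
For $X={\cal M}-Q^TQ$ these bounds say $X\ge K$ and $X\ge-K$.

Suppose that $K$ is invertible and that $X$ is any symmetric matrix with these two properties. Put $S_\pm=(X\pm K)^{1/2}$. A common null vector of $S_+$ and $S_-$ would be annihilated by $K$. So both $S=\frac12(S_++S_-)$ and $X=\frac12(S_+^2+S_-^2)$ are positive definite. Choose
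\[
D=U=S^2,\qquad R=\tfrac12(S_--S_+)S,\qquad B=R+K .
\]
Then $R+R^T=\frac12(S_-^2-S_+^2)=-K$. Hence $\Sigma=U_\pm=0$, and the counterterm is admissible by (I). It gives
\[
D+RU^{-1}R^T=\tfrac14(S_++S_-)^2+\tfrac14(S_--S_+)^2=X .
\]
So every matrix obeying (\ref{BOUND}) occurs.

To find the minimal ones, use a basis in which $X=1$ and $K=\diag(\kappa_i)$, so that $0<|\kappa_i|\le1$. The matrix $\diag(|\kappa_i|)$ also lies above $\pm K$, and it lies below $X$. If $X$ is minimal, then all $|\kappa_i|=1$, which is (\ref{MAJ}). Conversely, if all $|\kappa_i|=1$, every $\tilde X\ge\pm K$ has diagonal entries at least $1$, and $\tilde X\le1$ forces $\tilde X=1$. This agrees with Stott's description of the extremal bounds of two symmetric matrices \cite{STO}. Comparing with (II), we obtain the third result.

\medskip\noindent
{\bf (III)} {\it Every admissible regular counterterm obeys (\ref{BOUND}). If $K$ is invertible, every symmetric matrix obeying (\ref{BOUND}) is the mass matrix of such a counterterm, and the Faddeevian mass matrices are precisely the minimal ones.}
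\medskip

For one gauge field this explains why Mitra's value $4e^2$ is the minimum of $e^2a^2/(a-1)$.

Statement (I) also relates confinement to regularization. Suppose that $\rank Q=r$, so that every combination of gauge fields couples to matter. Then ${\cal M}\ge Q^TQ>0$, all $r$ photons are massive, and the number of massless chiral bosons is
\begin{equation}
N-2r=n-r+\rank D .\label{CONF}
\end{equation}
The counterterm enters this number only through the rank of its $A_0A_0$ block. Since $n\ge r$, the fermions disappear completely from the spectrum if and only if $n=r$ and the regularization is Faddeevian.

Finally we compute the Poincar\'e algebra for an arbitrary regular counterterm, which checks the conditions (\ref{COND}) independently. For $f=1$ or $f=x$ put $H_f=\int f{\cal H}\,dx$. Then
\[
\frac{\delta H_f}{\delta\Phi}=-\xi_f',\qquad \xi_f=fV\Phi'-\partial^{-1}(fTT^T\Phi).
\]
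By (\ref{EOM}), $[H_g,H_f]^*=-\int\xi_g'^T\Omega^{-1}\xi_f\,dx$. The two terms linear in $V$ cancel after an integration by parts, and we are left with
\[
[H_g,H_f]^*=\int dx\Big[\tfrac12(gf'-g'f)\,\Phi'^TV\Omega^{-1}V\Phi'-g\,E^T{\cal A}\,\partial^{-1}(fE)\Big].
\]
The boost generator at $t=0$ is $M=H_x$. Since $P$ generates translations, $[H,P]^*=0$ and $[M,P]^*=H$. The remaining bracket is
\begin{equation}
[M,H]^*=P+\frac12\int dx\Big[\Phi'^T(\Omega-V\Omega^{-1}V)\Phi'+(\partial^{-1}E)^T{\cal A}\,\partial^{-1}E\Big].
\end{equation}
The algebra therefore closes when (\ref{COND}) holds. For the model (\ref{DICT}) we get
\begin{equation}
[M,H]^*-P=\frac{e^2}{4\alpha}\int dx\Big[\big(4\alpha^2-(\beta+1)^2\big)A_1^2+(1+\alpha)^2(\partial^{-1}E)^2\Big].
\end{equation}
This vanishes identically only for $\alpha=-1$ with $\beta=-3$ or $\beta=1$. At the second point $U<0$, and the energy is unbounded below.

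We have classified the Poincar\'e invariant, positive energy theories among all regular masslike regularizations of Abelian chiral QED, and solved each of them in terms of free fields. With one gauge field the Faddeevian class has no adjustable parameter. With several gauge fields and an invertible anomaly matrix of signature $(p,q)$, its mass matrix has exactly $pq$ parameters and is always minimal. The extent of confinement is given by (\ref{CONF}).

Some cases lie outside this analysis. Counterterms with singular $Z^T\Sigma Z$, such as the gauge invariant ones and the point $a=1$ of \cite{JR}, have a different constraint structure. Charged sectors and zero modes have not been treated, and for non-Abelian groups we have obtained only the tree level obstruction. It would be interesting to know whether the families in (II) have interacting counterparts.

\end{document}
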